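\documentclass[12pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sch}{\mathcal S}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\spec}{sp}

\begin{document}

\title{Metric invariants of varieties over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Integration over the rational points makes the space of $m$-canonical forms of a smooth projective variety over a non-Archimedean local field into a metric space. We prove the birational Torelli theorem for this space in every characteristic: a linear isometry comes from a birational map whenever the $m$-canonical maps are generically injective, even if they are inseparable. We then show that linearity can be dispensed with. For varieties of general type and large $m$, every distance preserving bijection is, up to a translation and a unit, induced by an isomorphism of the ground fields and a birational map.
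\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The birational class of a variety of general type can be read off from its canonical ring. Royden \cite{Roy} found that a compact Riemann surface of genus at least two is already determined by one graded piece of this ring, the space of quadratic differentials, together with its $L^1$ norm. Chi and Yau \cite{CY} proposed to study complex varieties of any dimension through the analogous pseudonorms on pluricanonical forms. The resulting Torelli type theorems over $\mathbb C$ are due to Chi \cite{Chi16} and Antonakoudis \cite{Ant}.

This paper treats the Torelli problem over non-Archimedean local fields, including those of positive characteristic.

Let $F$ be such a field, with valuation ring $\OO$, uniformizer $\pi$ and residue field $\mathbb F_q$. We normalize the absolute value by $|\pi|=q^{-1}$ and give $\OO$ Haar measure one. By a \emph{variety} over $F$ we always mean a smooth, projective, geometrically connected $F$-scheme $X$ of positive dimension with $X(F)\ne\emptyset$. For $m\ge1$ put
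$$V_m(X)=H^0(X,mK_X),\qquad \|v\|=\int_{X(F)}|v|^{1/m}.$$
Here $|v|^{1/m}$ is the measure $|h(z)|^{1/m}\,dz_1\cdots dz_n$ in any chart in which $v=h(z)(dz_1\wedge\dots\wedge dz_n)^{\otimes m}$. The function $\|\cdot\|$ is the \emph{pseudonorm}, and
$$d(v,w)=\|v-w\|$$
is a metric on $V_m(X)$. We write $\Phi_m$ for the $m$-canonical map, from $X$ to the space $\PP(V_m(X)^*)$ of lines in the dual of $V_m(X)$. An \emph{isometry} is a distance preserving bijection, not necessarily linear.

In characteristic zero, S.-Y. Lee proved the following theorem. A similar result was obtained by Chi \cite{Chi22}.

\begin{thm}[{\cite[Theorem 2.1]{Lee}}]\label{thm:lee}
Let $X_1$ and $X_2$ be varieties of the same dimension over a finite extension $F$ of $\mathbb Q_p$. If there is an $F$-linear isometry $V_m(X_1)\to V_m(X_2)$, then the images of the two $m$-canonical maps are birational.
\end{thm}

We remove two restrictions from this theory: the characteristic of $F$, and the linearity of the isometry.

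To our knowledge no Torelli theorem for pseudonorms has been available in positive characteristic. There a pluricanonical map can be injective on points without being birational. In characteristic two, for instance, the canonical map of the resolved double plane $z^2=s(x_0,x_1,x_2)$, with $s$ a general octic, is the purely inseparable projection to $\PP^2$. The image of such a map does not determine the variety, but the pseudonorm does.

\begin{defn}\label{def:geninj}
The system $|mK_X|$ is \emph{generically injective} if $F(X)$ is a purely inseparable, possibly trivial, extension of the subfield generated over $F$ by the quotients of elements of $V_m(X)$. It is \emph{birational} if this extension is trivial.
\end{defn}

\begin{thm}\label{thm-intro:linear}
Let $X_1$ and $X_2$ be varieties over a non-Archimedean local field $F$ of any characteristic, with $|mK_{X_1}|$ and $|mK_{X_2}|$ generically injective. For every $F$-linear isometry $T:V_m(X_1)\to V_m(X_2)$ there are a unique birational map $f:X_1\dra X_2$ over $F$ and a unique $\lambda\in\OO^\times$ such that
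$$f^*(Tv)=\lambda v\qquad\text{for all }v\in V_m(X_1).$$
\end{thm}

Linearity is a more serious restriction. For real normed spaces the Mazur--Ulam theorem supplies it, but that theorem fails over non-Archimedean fields. Even the field can be lost: expansion in digits gives an isometry between $\mathbb Q_p$ and $\mathbb F_p((t))$. We show that pseudonorms behave differently once the linear system separates enough points.

Call $a\in V_m(X)^*$ an \emph{evaluation} at $x\in X(F)$ if $a(v)=v(x)$ for some linear identification of the fibre of $mK_X$ at $x$ with $F$. Let $\Lambda\subset V_m(X)^*$ be the closure of the set of all evaluations, for the topology given by that of $F$. It is a union of lines through the origin.

\begin{defn}\label{def:strong}
A nonzero $a\in\Lambda$ is \emph{free} if it is not a linear combination of three or fewer elements of $\Lambda\setminus Fa$. The system $|mK_X|$ is \emph{strongly birational} if it is birational and there is a dense Zariski open $U\subset X$ such that all evaluations at points of $U(F)$ are free.
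\end{defn}

If $m$ is a sum of three degrees in which the pluricanonical system is birational, then $|mK_X|$ is strongly birational (Lemma \ref{lem:three}). So on a variety of general type the condition holds for all large $m$.

Our main result is the following. We know of no earlier statement of this kind in any characteristic.

\begin{thm}\label{thm-intro:metric}
For $i=1,2$, let $X_i$ be a variety over a non-Archimedean local field $F_i$, with $|m_iK_{X_i}|$ strongly birational. Let
$$T:V_{m_1}(X_1)\to V_{m_2}(X_2)$$
be an isometry of metric spaces. Then $m_1=m_2$, and there is an isomorphism of valued fields $\iota:F_1\to F_2$ for which $T-T(0)$ is semilinear. If the two fields are identified by $\iota$, then there are a birational map $f:X_1\dra X_2$ and a unit $\lambda\in\OO^\times$ such that
$$f^*\big(Tv-T(0)\big)=\lambda v\qquad\text{for all }v\in V_{m_1}(X_1).$$
\end{thm}

Conversely, every map of this form is an isometry. For curves and surfaces the degrees can be made explicit.

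\begin{cor}\label{cor:explicit}
Consider varieties over arbitrary non-Archimedean local fields.
\begin{itemize}
\item[(1)] Among curves of genus at least $4$, the metric space of quadratic differentials determines the field and the curve.
\item[(2)] Among surfaces of general type over a given field, the pseudonormed vector space $V_m(X)$ determines the birational class, for each $m\ge5$.
\item[(3)] Among surfaces of general type, the metric space $V_m(X)$ determines the field and the birational class, for each $m\ge15$.
\end{itemize}
\end{cor}

Some hypothesis on the linear systems is needed. In \S\ref{sec:examples} we show that both theorems fail for curves of genus two in degrees where $\Phi_m$ is a separable double cover. We do not know whether the hypothesis of Theorem \ref{thm-intro:metric} is the weakest possible.

\begin{question}
Does Theorem \ref{thm-intro:metric} hold when the two systems are only assumed to be birational?
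\end{question}

The proof of Theorem \ref{thm-intro:linear} starts from an equimeasurability lemma of the type proved by Plotkin \cite{Plo} and Rudin \cite{Rud}. The use of such a lemma to recover a space goes back to Markovic \cite{Mar}, and it is also the method of \cite{Ant,Lee,Chi22}. For birational systems, that method carries over to positive characteristic with little change. The additional point in Theorem \ref{thm-intro:linear} is that the distribution of a rational function detects whether it is a $p$-th power.

For Theorem \ref{thm-intro:metric} we show that the metric alone detects which measures on $V_m(X)$ have Fourier transform vanishing on $\Lambda$. We then characterize the functions of a single evaluation by looking at their squares. This step is modelled on the familiar proof that a Boolean function of degree one depends on one coordinate; see \cite[Chapter 1]{OD}.

\section{A Fourier analytic preparation}\label{sec:fourier}

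In this section $X$ is a variety over $F$, $V=V_m(X)\ne0$, and $s=1/m$.

We first recall some standard facts about integration on $X(F)$, valid in every characteristic; see \cite[\S2.2]{WeA} for the construction of the measures. The set $X(F)$ is a compact $F$-analytic manifold. The $F$-points of a proper closed subscheme form a null set, since the zero set of a nonzero convergent power series is null. So for a dense Zariski open $U\subset X$, the set $U(F)$ is dense and of full measure in $X(F)$, and it is Zariski dense in $X$. In particular $\|v\|>0$ for $v\ne0$. As the pseudonorm is subadditive and $\|cv\|=|c|^s\|v\|$, the metric $d$ defines the usual topology of $V$.

A birational map $f:X_1\dra X_2$ and its inverse are defined outside closed subsets of codimension at least two. Hence $f^*:V_m(X_2)\to V_m(X_1)$ is a linear isomorphism. By the change of variables formula it is an isometry.

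Fix a nontrivial continuous character $\psi$ of the additive group of $F$. For $\xi\in V^*$ and a compactly supported complex measure $\sigma$ on $V$, put
$$\chi_\xi(v)=\psi(\xi(v)),\qquad \widehat\sigma(\xi)=\int_V\chi_\xi\,d\sigma .$$
The function $\widehat\sigma$ is continuous. Let $\Sch(V)$ be the space of locally constant, compactly supported complex functions on $V$. We regard its elements as measures by means of a Haar measure $dv$. The Fourier transform is a bijection from $\Sch(V)$ onto $\Sch(V^*)$ \cite[Chapter VII, \S2]{WeB}.

Choose a nonzero $v_0\in V$, and let $U$ be the complement of its zero locus. For $x\in U(F)$ define $e(x)\in V^*$ by $e(x)(v)=(v/v_0)(x)$. Let $\mu=|v_0|^{s}$, a finite measure on $U(F)$. Then
$$\|v\|=\int_{U(F)}|e(x)(v)|^s\,d\mu(x).$$
Let $\nu$ be the image of the measure $|c|^{-1-s}\,dc\otimes\mu$ under the continuous map
$$F^\times\times U(F)\to V^*\setminus\{0\},\qquad (c,x)\mapsto c\,e(x).$$
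The image of this map is dense in $\Lambda$, and $\mu$ is positive on nonempty open sets. So the support of $\nu$ in $V^*$ is $\Lambda$.

The following lemma exhibits $\nu$ as a L\'evy measure. For real scalars, this way of recovering a measure from a norm goes back to Kanter \cite{Kan}.

\begin{lem}\label{lem:levy}
There are constants $C,C'>0$, depending only on $F$, $\psi$ and $s$, such that for all $v\in V$
$$\int\big(1-\chi_\xi(v)\big)\,d\nu(\xi)=C\|v\|,\qquad \int\big|1-\chi_\xi(v)\big|\,d\nu(\xi)=C'\|v\|.$$
\end{lem}

\begin{proof}
Since $\psi=1$ near $0$ and $s>0$, the integral $C'=\int_F|1-\psi(c)|\,|c|^{-1-s}\,dc$ is finite. The number $C=\int_F(1-\psi(c))|c|^{-1-s}\,dc$ is real, by the substitution $c\mapsto-c$. It is positive because $1-\operatorname{Re}\psi$ is nonnegative and not identically zero. Replacing $\psi(c)$ by $\psi(ct)$ multiplies both integrals by $|t|^s$. Take $t=e(x)(v)$ and integrate with respect to $\mu$.
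\end{proof}

The second identity justifies the uses of Fubini's theorem below.

The next lemma is the equimeasurability theorem. For finite extensions of $\mathbb Q_p$ it is contained in \cite[proof of Theorem 2.1]{Lee} and \cite[Theorem 5.2]{Chi22}.

\begin{lem}\label{lem:equi}
Let $X_1,X_2$ be varieties over $F$, and let $T:V_m(X_1)\to V_m(X_2)$ be a linear isometry. Let $v_0,\dots,v_N$ be a basis of $V_m(X_1)$, put $w_j=Tv_j$, and set
$$I=\Big(\frac{v_1}{v_0},\dots,\frac{v_N}{v_0}\Big),\qquad J=\Big(\frac{w_1}{w_0},\dots,\frac{w_N}{w_0}\Big).$$
Then $I_*|v_0|^s=J_*|w_0|^s$ as Borel measures on $F^N$.
\end{lem}

\begin{proof}
Identify $F^N$ with the affine hyperplane $\{\xi(v_0)=1\}$ of $V^*$. It suffices to show that $e_*\mu$ is determined by the pseudonormed space $V$ and the vector $v_0$.

Let $A\subset V^*\setminus\{0\}$ be compact and open, and choose $\varphi\in\Sch(V)$ with $\widehat\varphi=1_A$. By Lemma \ref{lem:levy},
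$$C\int_V\|v\|\,\varphi(v)\,dv=\int\big(\widehat\varphi(0)-\widehat\varphi(\xi)\big)\,d\nu(\xi)=-\nu(A).$$
Thus $\nu$ is locally finite on $V^*\setminus\{0\}$ and is determined by the pseudonorm. Finally, for a Borel subset $E$ of the hyperplane, $\nu(\OO^\times E)=(1-q^{-1})\,e_*\mu(E)$.
\end{proof}

For nonlinear maps we need a statement that refers only to distances.

\begin{lem}\label{lem:null}
Let $\sigma$ be a compactly supported complex measure on $V$. Then $\widehat\sigma$ vanishes on $\Lambda$ if and only if
$$\sigma(V)=0\qquad\text{and}\qquad\iint d(v,w)\,d\sigma(v)\,d\overline\sigma(w)=0.$$
\end{lem}

\begin{proof}
Since $0\in\Lambda$ and $\widehat\sigma(0)=\sigma(V)$, we may assume that $\sigma(V)=0$. Lemma \ref{lem:levy} then gives
$$C\iint\|v-w\|\,d\sigma(v)\,d\overline\sigma(w)=-\int|\widehat\sigma|^2\,d\nu .$$
The right side is zero exactly when the continuous function $\widehat\sigma$ vanishes on the support of $\nu$.
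\end{proof}

\section{The birational map associated to a linear isometry}\label{sec:linear}

Inseparable extensions are handled by the following lemma.

\begin{lem}\label{lem:power}
Suppose that $F$ has characteristic $p>0$. Let $X$ be a variety over $F$ and let $g\in F(X)$. If $g(x)\in F^p$ for all $x$ in a subset of $X(F)$ of positive measure, then $g\in F(X)^p$.
\end{lem}

\begin{proof}
The elements $1,\pi,\dots,\pi^{p-1}$ form a basis of $F=\mathbb F_q((\pi))$ over $F^p$. The subgroup $F^p$ is closed and not open, so it has measure zero.

Suppose that $dg\ne0$ in $\Omega_{F(X)/F}$. Then outside a null set $g$ is locally part of an analytic coordinate system on $X(F)$. Hence $g^{-1}(F^p)$ is null, contrary to the hypothesis.

So $dg=0$. The kernel of $d:F(X)\to\Omega_{F(X)/F}$ is the compositum $F\cdot F(X)^p=F(X)^p(\pi)$; see \cite[\S26]{Mat}. We can therefore write
$$g=g_0^p+\pi g_1^p+\dots+\pi^{p-1}g_{p-1}^p,\qquad g_j\in F(X).$$
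At an $F$-point where all the $g_j$ are defined, $g(x)\in F^p$ means that $g_1(x)=\dots=g_{p-1}(x)=0$. This happens on a set of positive measure, so $g_1=\dots=g_{p-1}=0$.
\end{proof}

\begin{prop}\label{prop:fields}
In the situation of Lemma \ref{lem:equi}, assume that $|mK_{X_1}|$ and $|mK_{X_2}|$ are generically injective. Then there is a unique birational map $f:X_1\dra X_2$ over $F$ with $J\circ f=I$.
\end{prop}

\begin{proof}
Write $\rho=I_*|v_0|^s=J_*|w_0|^s$.

\emph{Step 1.} The fields generated by $I$ and by $J$ are isomorphic.

For a polynomial $P$ over $F$, the rational function $P(I)$ is zero if and only if it vanishes almost everywhere on $X_1(F)$. Equivalently, $P=0$ $\rho$-almost everywhere. The same holds for $P(J)$. So there is an $F$-isomorphism $F(I)\cong F(J)$ that matches the components of $I$ with those of $J$. Call this field $L$.

By hypothesis, $F(X_1)$ and $F(X_2)$ are purely inseparable over $L$. In characteristic zero this finishes the proof. In characteristic $p$, each of the two fields has a unique $L$-embedding into the perfect closure of $L$, and we regard them as subfields of it.

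\emph{Step 2.} We have $F(X_2)\subset F(X_1)$.

Let $h\in F(X_2)$. Let $r\ge0$ be the least integer for which $g=h^{p^r}$ lies in $F(X_1)$, and suppose that $r\ge1$. By minimality, $g\notin F(X_1)^p$. Choose $k\ge r$ with $h^{p^k}\in L$. There are polynomials $P,Q$ with $Q(I)\ne0$ such that
$$h^{p^k}=\frac{P(J)}{Q(J)},\qquad g^{p^{k-r}}=\frac{P(I)}{Q(I)}.$$
By the first equation, the Borel set
$$\big\{z\in F^N:\ Q(z)\ne0,\ P(z)/Q(z)\in F^{p^k}\big\}$$
has full $\rho$-measure. By the second, $g(x)^{p^{k-r}}\in F^{p^k}$ for almost every $x\in X_1(F)$. For these $x$ we get $g(x)\in F^{p^r}\subset F^p$. This contradicts Lemma \ref{lem:power}, so $r=0$.

\emph{Step 3.} By symmetry, $F(X_1)=F(X_2)$, which defines $f$. It is unique because a purely inseparable extension of $L$ has no nontrivial $L$-automorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intro:linear}]
Let $f$ be given by Proposition \ref{prop:fields}, and put $\lambda=f^*w_0/v_0\in F(X_1)^\times$. From $J\circ f=I$ we get $f^*(Tv)=\lambda v$ for all $v\in V_m(X_1)$.

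Multiplication by $\lambda$ therefore preserves the finite-dimensional space $V_m(X_1)$, so $\lambda$ is algebraic over $F$. As $X_1$ is geometrically integral, $\lambda\in F$. Both $f^*$ and $T$ are isometries, so $|\lambda|=1$.

Any pair $(f,\lambda)$ as in the theorem satisfies $J\circ f=I$, and uniqueness follows.
\end{proof}

\section{Strongly birational systems}\label{sec:strong}

We begin with a sufficient condition.

\begin{lem}\label{lem:three}
Let $m=k_1+k_2+k_3$, where each $|k_iK_X|$ is birational. Then $|mK_X|$ is strongly birational.
\end{lem}

\begin{proof}
The space $V_m(X)$ contains the product of $V_{k_1}(X)$ with a nonzero form, so $|mK_X|$ is birational. Choose a dense Zariski open $U\subset X$ that is mapped by each of $\Phi_m,\Phi_{k_1},\Phi_{k_2},\Phi_{k_3}$ isomorphically onto an open subset of its image. Let $a$ be an evaluation at $x\in U(F)$, and let $b_1,b_2,b_3\in\Lambda\setminus Fa$.

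Fix $i$. Write $b_i=\lim_n b_{i,n}$, where $b_{i,n}$ is an evaluation at a point $y_n\in U(F)$. By compactness of projective space, we may assume that $\Phi_{k_i}(y_n)$ converges to a point $z$. If $z$ were $\Phi_{k_i}(x)$, we would have $y_n\to x$, and hence $b_i\in Fa$. So $z\ne\Phi_{k_i}(x)$.

We can therefore choose $w_i,w_i'\in V_{k_i}(X)$ such that $w_i(x)\ne0$, and such that, as linear forms, $w_i$ vanishes at $z$ and $w_i'$ does not. Then $(w_i/w_i')(y_n)\to0$. For every $w\in V_{m-k_i}(X)$ it follows that
$$b_i(w_iw)=\lim_n\ (w_i/w_i')(y_n)\cdot b_{i,n}(w_i'w)=0.$$

Thus $w_1w_2w_3$ is annihilated by $b_1,b_2,b_3$ and not by $a$. So $a$ is free.
\end{proof}

For the rest of this section, $|mK_X|$ is strongly birational and $V=V_m(X)$. Shrink the set $U$ of Definition \ref{def:strong} so that $\Phi_m$ maps it isomorphically onto an open subset $Y^\circ$ of the image variety $Y\subset\PP(V^*)$. Let $\Lambda^\circ$ be the set of evaluations at points of $U(F)$. It consists exactly of the nonzero $a\in\Lambda$ whose line belongs to $Y^\circ$. Hence \emph{$\Lambda^\circ$ is relatively open and dense in $\Lambda$, and all its elements are free.}

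Freeness will be used in the following form.

\begin{lem}\label{lem:sums}
Let $a\in\Lambda$ be free and let $b\in\Lambda\setminus Fa$. If $a+b=a'+b'$ with $a',b'\in\Lambda$, then $\{a',b'\}=\{a,b\}$. In particular $a+b\notin\Lambda$.
\end{lem}

\begin{proof}
Since $a=a'+b'-b$ is free, one of $a',b'$ lies in $Fa$. Say $a'=ca$. Then $b'=(1-c)a+b\notin Fa$, and $(1-c)a=b'-b$. Freeness gives $c=1$, so $a'=a$ and $b'=b$. For the last assertion, apply the first to the pair $(a+b,0)$.
\end{proof}

We now recall the spectrum of a function. A \emph{distribution} on $V^*$ is a linear form $D$ on $\Sch(V^*)$. For a compact open set $A$ we write $D(A)=D(1_A)$. A point lies in the support of $D$ if each of its neighborhoods contains a compact open $A$ with $D(A)\ne0$. Since test functions are locally constant, $D(\alpha)$ depends only on the restriction of $\alpha$ to the support of $D$. In particular, a distribution with compact support can be applied to any locally constant function.

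Call $u:V\to\mathbb C$ \emph{uniformly locally constant} if it is invariant under translation by some compact open subgroup $H$. For such a function define a distribution $D_u$ by
$$D_u(\widehat\varphi)=\int_Vu\varphi\,dv,\qquad \varphi\in\Sch(V).$$
Its support is the \emph{spectrum} $\spec(u)$. Averaging $\varphi$ over $H$ does not change the integral, and it multiplies $\widehat\varphi$ by the indicator function of the compact group $H^\perp$. So $\spec(u)\subset H^\perp$ is compact. Taking for $\varphi$ the normalized indicator function of $v+H$, we obtain
\begin{equation}\label{eq:inversion}
u(v)=D_u\big(\xi\mapsto\chi_\xi(v)\big).
\end{equation}

Integrating against test functions shows that $D_u$ is the only compactly supported distribution satisfying \eqref{eq:inversion}. Since $\chi_\xi\chi_\eta=\chi_{\xi+\eta}$, it follows that
\begin{equation}\label{eq:square}
D_{u^2}(\alpha)=(D_u\otimes D_u)\big((\xi,\eta)\mapsto\alpha(\xi+\eta)\big).
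\end{equation}

\begin{prop}\label{prop:square}
Let $u$ be uniformly locally constant, with $\spec(u)\subset\Lambda$ and $\spec(u^2)\subset\Lambda$. If $\spec(u)$ contains a point $a\in\Lambda^\circ$, then $u(v)$ depends only on $a(v)$.
\end{prop}

\begin{proof}
Put $S=\spec(u)$. By \eqref{eq:inversion}, it suffices to prove that $S\subset Fa$.

Suppose that $b\in S\setminus Fa$. Inside sufficiently small neighborhoods of $a$ and $b$ we can choose compact open sets $A$ and $B$ such that
\begin{itemize}
\item[(i)] $D_u(A)\ne0$ and $D_u(B)\ne0$;
\item[(ii)] $A\cap\Lambda\subset\Lambda^\circ$;
\item[(iii)] every element of $A$ is linearly independent of every element of $B$.
\end{itemize}
By (iii), $A$ and $B$ are disjoint. Put $R=(A\times B)\cup(B\times A)$, and consider the compact sets
\begin{align*}
K&=\{\xi+\eta:\ (\xi,\eta)\in(S\times S)\cap R\},\\
K'&=\{\xi+\eta:\ (\xi,\eta)\in(S\times S)\setminus R\}.
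\end{align*}
By (ii), (iii) and Lemma \ref{lem:sums}, $K$ is disjoint from the closed set $K'\cup\Lambda$. So there is a compact open $W\supset K$ that is disjoint from $K'\cup\Lambda$.

The functions $1_W(\xi+\eta)$ and $1_R(\xi,\eta)$ agree on $S\times S$, which contains the support of $D_u\otimes D_u$. Hence \eqref{eq:square} and (i) give
$$D_{u^2}(W)=2\,D_u(A)\,D_u(B)\ne0.$$
This contradicts $\spec(u^2)\subset\Lambda$.
\end{proof}

\section{Semilinearity of isometries}\label{sec:metric}

In this section we keep the hypotheses of Theorem \ref{thm-intro:metric}. We write $V_i=V_{m_i}(X_i)$, and $\Lambda_i^\circ\subset\Lambda_i\subset V_i^*$ for the sets defined above. After composing with a translation, we may assume that $T(0)=0$.

We first show that $T$ acts on forms one point at a time.

\begin{prop}\label{prop:pointwise}
For every nonzero $a\in\Lambda_1$ there are a nonzero $\xi_a\in\Lambda_2$ and a homeomorphism $\theta_a:F_1\to F_2$, with $\theta_a(0)=0$, such that
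\begin{equation}\label{eq:pointwise}
\xi_a(Tv)=\theta_a\big(a(v)\big)\qquad\text{for all }v\in V_1.
\end{equation}
\end{prop}

\begin{proof}
For nonzero $a\in\Lambda_1$ and nonzero $\xi\in\Lambda_2$, say that $a$ \emph{controls} $\xi$ if $\xi(Tv)$ depends only on $a(v)$. The proof has four steps.

\emph{Step 1.} For $\xi\in\Lambda_2$, the function $u_\xi=\chi_\xi\circ T$ is uniformly locally constant, and $\spec(u_\xi)\subset\Lambda_1$.

The character $\chi_\xi$ is trivial on some ball $\{\|w\|<\varepsilon\}$ of $V_2$. As $T$ is an isometry, $u_\xi(v+v')=u_\xi(v)$ whenever $\|v'\|<\varepsilon$. This proves the first assertion.

The two conditions in Lemma \ref{lem:null} are preserved by isometries. So for every compactly supported measure $\sigma$ on $V_1$,
\begin{equation}\label{eq:transfer}
\widehat\sigma=0\text{ on }\Lambda_1\quad\Longleftrightarrow\quad\int u_\xi\,d\sigma=\widehat{T_*\sigma}(\xi)=0\ \text{ for all }\xi\in\Lambda_2 .
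\end{equation}
The implication from left to right, applied to test functions, gives $\spec(u_\xi)\subset\Lambda_1$.

\emph{Step 2.} The elements that control some $\xi$ are dense in $\Lambda_1$.

Let $A\subset V_1^*$ be compact and open, with $\emptyset\ne A\cap\Lambda_1\subset\Lambda_1^\circ$. It suffices to find such an element in $A$. Apply \eqref{eq:transfer} to the test function whose Fourier transform is $1_A$. We obtain $\xi\in\Lambda_2$ with $D_{u_\xi}(A)\ne0$, and $\xi\ne0$ because $0\notin A$. Hence $\spec(u_\xi)$ contains a point $a\in A\cap\Lambda_1^\circ$.

Since $u_{c\xi}\,u_{c'\xi}=u_{(c+c')\xi}$, the linear span of the functions $u_{c\xi}$, $c\in F_2$, is an algebra. By Step 1, all its members have spectrum in $\Lambda_1$. So by Proposition \ref{prop:square}, any member whose spectrum contains $a$ depends only on $a(v)$. This applies to $u_\xi$. For each $c\in F_2$ it also applies to at least one of $u_\xi+u_{c\xi}$ and $u_\xi-u_{c\xi}$, because their sum is $2u_\xi$.

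Thus every $u_{c\xi}$ depends only on $a(v)$. The characters of $F_2$ separate points, so $a$ controls $\xi$.

\emph{Step 3.} Every nonzero $a\in\Lambda_1$ controls some $\xi$.

By Step 2, there are $a_n\to a$ such that $a_n$ controls some $\xi_n$. After rescaling the $\xi_n$ and passing to a subsequence, we may assume that $\xi_n\to\xi\in\Lambda_2\setminus\{0\}$. Suppose that $a(v)=a(w)$. Choose $v_0$ with $a(v_0)=1$, and for large $n$ put
$$w_n=w+\frac{a_n(v-w)}{a_n(v_0)}\,v_0 .$$
Then $a_n(w_n)=a_n(v)$ and $w_n\to w$. So $\xi_n(Tw_n)=\xi_n(Tv)$, and in the limit $\xi(Tw)=\xi(Tv)$.

\emph{Step 4.} Conclusion.

Let $a$ control $\xi_a$, and define $\theta_a$ by \eqref{eq:pointwise}. Apply Step 3 to $T^{-1}$. It gives a nonzero $a'\in\Lambda_1$ such that $a'(v)$ depends only on $\xi_a(Tv)$, and hence only on $a(v)$. So $a'$ is a multiple of $a$, and therefore $\theta_a$ is injective. It is surjective because $T$ and $\xi_a$ are. It is continuous because $\theta_a(t)=\xi_a(T(tv_0))$, where $a(v_0)=1$. The same argument for $T^{-1}$ shows that its inverse is continuous.
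\end{proof}

The linear relations between evaluations now force the maps $\theta_a$ to respect the field operations. The argument is the classical one from the fundamental theorem of projective geometry.

\begin{prop}\label{prop:semilinear}
There is an isomorphism of topological fields $\iota:F_1\to F_2$ for which $T$ is semilinear.
\end{prop}

\begin{proof}
The evaluations span $V_1^*$, so there is a basis $a_1,\dots,a_N$ of $V_1^*$ contained in $\Lambda_1$. Here $N\ge2$. Let $v_1,\dots,v_N$ be the dual basis of $V_1$. Let $a_0$ be an evaluation at a point where no $v_j$ vanishes. After rescaling the basis, we have $a_0=a_1+\dots+a_N$.

Write $\xi_j=\xi_{a_j}$ and $\theta_j=\theta_{a_j}$. By \eqref{eq:pointwise}, the map $(\xi_1,\dots,\xi_N)\circ T:V_1\to F_2^N$ is bijective. So $\xi_1,\dots,\xi_N$ is a basis of $V_2^*$. If $a=\sum c_ja_j$ is a nonzero element of $\Lambda_1$ and $\xi_a=\sum c_j'\xi_j$, then \eqref{eq:pointwise} becomes
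\begin{equation}\label{eq:pexider}
\theta_a\Big(\sum_jc_jt_j\Big)=\sum_jc_j'\,\theta_j(t_j)\qquad\text{for all }t_1,\dots,t_N\in F_1 .
\end{equation}

First take $a=a_0$. Setting all variables but one equal to zero, we get $\theta_0=c_j'\theta_j$ for each $j$. So $c_j'\ne0$, and after rescaling $\xi_1,\dots,\xi_N$ all the $\theta_j$ are equal to one map $\theta$. Equation \eqref{eq:pexider} now says that $\theta$ is additive. In our coordinates,
$$T(t_1,\dots,t_N)=\big(\theta(t_1),\dots,\theta(t_N)\big).$$

Let $L$ be the set of $c\in F_1$ for which there is an element $\iota(c)\in F_2$ with $\theta(ct)=\iota(c)\theta(t)$ for all $t$. As $\theta$ is an additive bijection, $L$ is a subfield and $\iota:L\to F_2$ is a homomorphism of fields.

Now let $x\in X_1(F_1)$ with $v_1(x)\ne0$. Take for $a$ the evaluation at $x$ with coordinates $c_j=(v_j/v_1)(x)$. From \eqref{eq:pexider} we get $\theta_a(c_jt)=c_j'\theta(t)$. For $j=1$ this reads $\theta_a=c_1'\theta$, so $c_1'\ne0$ and $\theta(c_jt)=(c_j'/c_1')\theta(t)$. Thus $L$ contains $(v_j/v_1)(x)$ for all such $x$ and all $j$.

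The functions $v_j/v_1$ generate $F_1(X_1)$ over $F_1$, so one of them has nonzero differential. That function is a submersion at some $F_1$-point where $v_1$ does not vanish. Hence $L$ contains a nonempty open subset of $F_1$, and therefore a neighborhood of $0$. Every element of $F_1$ is a quotient of two elements of this neighborhood, so $L=F_1$.

Finally, $\iota=\theta/\theta(1)$ is a homeomorphism, and $T$ is $\iota$-semilinear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-intro:metric}]
Let $\iota$ be given by Proposition \ref{prop:semilinear}. As an isomorphism of topological fields, it preserves the valuation rings, the normalized absolute values and the normalized Haar measures. For $v\ne0$ and $c\in F_1$ we have
$$|c|^{1/m_1}\|v\|=\|cv\|=\|\iota(c)Tv\|=|c|^{1/m_2}\|v\|,$$
so $m_1=m_2$. Once the fields are identified by $\iota$, the map $T$ is a linear isometry, and Theorem \ref{thm-intro:linear} provides $f$ and $\lambda$.
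\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
On a curve of genus $g\ge4$ we have $\deg(2K_X)-4\ge2g-1$. By the Riemann--Roch theorem, $2K_X$ is very ample, and any four distinct points impose independent conditions on its sections. As $X(F)$ is compact, every nonzero element of $\Lambda$ is an evaluation. So $|2K_X|$ is strongly birational, and (1) follows from Theorem \ref{thm-intro:metric}.

For a surface of general type over an algebraically closed field of any characteristic, $|mK_X|$ is birational for every $m\ge5$ \cite{Eke}; see also \cite[Theorem 1.2]{CFHR}. Birationality of $\Phi_m$ can be checked over the algebraic closure. So (2) follows from Theorem \ref{thm-intro:linear}, and (3) from Lemma \ref{lem:three} and Theorem \ref{thm-intro:metric}.
\end{proof}

\section{Counterexamples in genus two}\label{sec:examples}

Royden's theorem over $\mathbb C$ includes curves of genus two, although their bicanonical map has degree two. We show here that the non-Archimedean statements do not extend that far.

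Assume that $q$ is odd. Let $h\in\OO[x]$ be a monic sextic whose reduction $\bar h\in\mathbb F_q[x]$ is irreducible. For a polynomial $g\in\pi\OO[x]$ of degree at most six, let $X_g$ be the curve of genus two with equation
$$y^2=h(x)+g(x).$$
For $x\in F$ we have $|h(x)|=\max(1,|x|)^6$. So $1+g(x)/h(x)$ lies in $1+\pi\OO$, and is the square of a unit. Also $h(x)$ is a square when $|x|>1$, so $X_g(F)\ne\emptyset$.

For $m=1,2$, the space $V_m(X_g)$ consists of the forms $P(x)(dx/y)^{\otimes m}$ with $\deg P\le m$. The map $\Phi_m$ is a separable double cover of its image, and
\begin{equation}\label{eq:genus2}
\big\|P(x)(dx/y)^{\otimes m}\big\|=2\int_{\{x\in F:\ h(x)\text{ is a square}\}}|P(x)|^{1/m}\,|h(x)|^{-1/2}\,dx .
\end{equation}

\smallskip
\emph{Claim 1.} There are infinitely many curves of genus two over $F$, pairwise nonisomorphic over $\overline F$, whose spaces $V_2$ are linearly isometric.

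The right side of \eqref{eq:genus2} does not involve $g$, so all the spaces $V_2(X_g)$ are linearly isometric. If two of the curves are isomorphic over $\overline F$, then their binary sextics lie in one orbit of $GL_2(\overline F)$. Such an orbit has dimension at most four. The sextics $h+g$ are Zariski dense in the seven-dimensional space of all binary sextics, so they meet infinitely many orbits.

Thus generic injectivity cannot be replaced by generic finiteness in Theorem \ref{thm-intro:linear}.

\smallskip
\emph{Claim 2.} For every odd prime $p$, there are curves of genus two over $\mathbb Q_p$ and over $\mathbb F_p((t))$ whose spaces $V_1$ are isometric.

Over each field take the curve $X_0$, using the same reduction $\bar h$. Identify $V_1(X_0)$ with $F^2$ through the coefficients of $P$. Write a nonzero $P$ as $\pi^kP_0$, where $P_0$ has integral coefficients and nonzero reduction $\bar P_0$. We regard $\bar h$ and $\bar P_0$ as binary forms of degrees six and one. Split \eqref{eq:genus2} over the residue discs of $\PP^1(F)$, and use $\int_{\pi\OO}|x|\,dx=1/(p(p+1))$. This gives
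$$\|P\,dx/y\|=2p^{-k-1}\sum_{z}\varepsilon(z),\qquad
\varepsilon(z)=\begin{cases}1,&\bar P_0(z)\ne0,\\ 1/(p+1),&\bar P_0(z)=0,\end{cases}$$
where $z$ runs over the points of $\PP^1(\mathbb F_p)$ at which $\bar h$ is a square. So over both fields the pseudonorm is the same function of $k$ and $\bar P_0$.

Now apply to each of the two coordinates the bijection
$$\mathbb Q_p\to\mathbb F_p((t)),\qquad \sum_jc_jp^j\mapsto\sum_jc_jt^j,\qquad c_j\in\{0,\dots,p-1\}.$$
It preserves the first position at which the digits of two vectors differ, and the difference of those digits modulo $p$. These are the data $k$ and $\bar P_0$ of the difference of the two vectors. Hence the bijection is an isometry.

So without a hypothesis on the linear system, the metric space of pluricanonical forms need not determine even the characteristic of the field.

\end{document}
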